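\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{geometry}
\newtheorem{result}{\textbf{Theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\baselineskip=15pt

\begin{frontmatter}

\title{A Short Proof of Homogenization for Viscous Hamilton--Jacobi Equations with $u/\epsilon$-Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin recently proved periodic homogenization for viscous Hamilton--Jacobi equations with fast dependence on the unknown, for Hamiltonians $F(s,p)+\eta W(y,s,p)$ with $|\eta|$ small. We give a short proof based on two maximum principle estimates. It uses neither correctors nor perturbed test functions, and it needs no smallness, positivity or monotonicity assumption. By a separate comparison argument, we show that for $C^2$ Hamiltonians the cell problem has a strictly increasing classical solution wherever the effective Hamiltonian is nonzero.
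\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Setting of the problem}

Fix a dimension $N\ge1$, a Hamiltonian $H=H(y,s,p)$ on $\R^N\times\R\times\R^N$ that is periodic in $(y,s)$, and a bounded Lipschitz function $u_0$ on $\R^N$. We are concerned with the limit as $\epsilon\to0$ of
\begin{equation}\label{HJ}
\begin{cases}
u_t^\epsilon+H\left(\dfrac{x}{\epsilon},\dfrac{u^\epsilon}{\epsilon},Du^\epsilon\right)=\epsilon\Delta u^\epsilon
&\text{in }\R^N\times(0,\infty),\\[2mm]
u^\epsilon(x,0)=u_0(x)&\text{on }\R^N.
\end{cases}
\end{equation}
As in \cite{Jin}, $u^\epsilon$ is the viscosity solution with at most linear growth in $x$. Under our assumptions it is unique and classical; see Lemma~\ref{lem:cauchy}.

Periodic homogenization of Hamilton--Jacobi equations goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. First-order equations depending on $u^\epsilon/\epsilon$ were treated by Imbert and Monneau \cite{IM} and by Barles \cite{Barles}. Cesaroni, Dirr and Novaga \cite{CDN} studied the semilinear heat equation, in which $H$ depends on $s$ alone.

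The work closest to ours is that of Jin \cite{Jin}. Its main theorem \cite[Theorem 2]{Jin} homogenizes \eqref{HJ} for $H=F(s,p)+\eta W(y,s,p)$, where $|\eta|$ is small and $F$ is positive and satisfies some structural conditions. The effective Hamiltonian is defined there by the cell problem
\begin{equation}\label{cell}
c\chi_z+H(y,\chi,D_y\chi+p\chi_z)=\Delta_y\chi+2p\cdot D^2_{yz}\chi+|p|^2\chi_{zz}.
\end{equation}
Jin solves \eqref{cell} for $\eta=0$ by ODE methods, with a separate analysis of the degenerate limit $p\to0$. He then reaches small $\eta$ through Fredholm theory on skew tori, uniform bounds for the inverse operators and a contraction argument. Convergence follows from a phase-shifted version of the perturbed test function method of Evans \cite{Evans}. We know of no other proof of this theorem.

Our proof needs none of these steps. It follows the principle, stated in \cite{LPV} for first-order equations, that homogenization for affine data and a finite speed of propagation together imply homogenization for all data. Davini and Kosygina \cite{DK} proved the reduction to affine data for viscous equations that do not depend on $u^\epsilon$, using perturbed test functions. For \eqref{HJ} there are two apparent obstacles: diffusion propagates at infinite speed, and small differences between solutions may grow like $e^{Ct/\epsilon}$. We observe that a single exponential barrier, of the kind that bounds spreading speeds in reaction--diffusion equations \cite{AW}, removes both. Combined with the periodicity in $s$, it shows that any two solutions satisfy
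\begin{equation}\label{key}
u^\epsilon(x,t)-v^\epsilon(x,t)\le\max_{|\xi|\le\Lambda t}(u_0-v_0)(x+\xi)+\epsilon\bigl(1+\Lip(u_0-v_0)\bigr),
\end{equation}
with $\Lambda$ independent of $\epsilon$.

The other ingredient, the large-time average for affine data, is not new. It appears in \cite[Section 4]{Jin}, following \cite{BS,IM}, but is not used there to prove homogenization. We prove it again in full in Section~\ref{sec:affine}, by the same method.

\subsection{Main results}

We make two assumptions on $H$.
\begin{itemize}
\item[(H1).] \textbf{(Regularity).} For some $L>0$ and all values of the arguments,
\[
|H(x,r,p)-H(y,s,q)|\le L\bigl((1+|p|+|q|)|x-y|+|r-s|+|p-q|\bigr).
\]
\item[(H2).] \textbf{(Periodicity).} $H(y+k,s+l,p)=H(y,s,p)$ whenever $(k,l)\in\Z^N\times\Z$.
\end{itemize}
Since $H(\cdot,\cdot,0)$ is bounded, we may enlarge $L$ so that
\begin{equation}\label{growth}
|H(y,s,p)|\le L(1+|p|).
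\end{equation}
We then put $\Lambda:=N+2L+2$.

\begin{result}[Homogenization in the general case]\label{thm:general}
Under \textup{(H1)--(H2)}, there is a $\Lambda$-Lipschitz function $\overline H:\R^N\to\R$ such that, for every bounded Lipschitz $u_0$, the solution $u^\epsilon$ of \eqref{HJ} converges locally uniformly on $\R^N\times[0,\infty)$ to the viscosity solution $u$ of
\begin{equation}\label{eff}
\begin{cases}
u_t+\overline H(Du)=0&\text{in }\R^N\times(0,\infty),\\
u(x,0)=u_0(x)&\text{on }\R^N.
\end{cases}
\end{equation}
Moreover, $\Lip(u(\cdot,t))\le\Lip(u_0)$ for all $t\ge0$.
\end{result}

The next result relates $\overline H$ to the cell problem. We use the notion of corrector of \cite[Definition 3.1]{Jin}.

\begin{definition}
A \emph{corrector} for $p\in\R^N$ with \emph{speed} $c\in\R$ is a solution $\chi=\chi(y,z)$ of \eqref{cell} such that $\chi-z\in C^2(\T^{N+1})$ and $\chi_z>0$.
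\end{definition}

\begin{result}[Correctors and their speed]\label{thm:corrector}
Assume \textup{(H1)--(H2)} and fix $p\in\R^N$.
\begin{itemize}
\item[\textup{(i)}] Every corrector for $p$ has speed $-\overline H(p)$.
\item[\textup{(ii)}] If $H$ is of class $C^2$ and $\overline H(p)\ne0$, then a corrector for $p$ exists.
\end{itemize}
\end{result}

Together these give Jin's theorem, with an explicit threshold for $\eta$.

\begin{result}[Homogenization in the perturbative case]\label{thm:perturbative}
Let $F=F(s,p)$ and $W=W(y,s,p)$ be $C^2$ functions satisfying \textup{(H1)--(H2)}, with $F\ge c_0>0$. Given a bounded Lipschitz $u_0$, set
\[
K_0:=\{p:|p|\le\Lip(u_0)\},\qquad
\eta_{K_0}:=\frac{c_0}{1+\max_{\T^N\times\T\times K_0}|W|}.
\]
Let $H=F+\eta W$ with $|\eta|\le\eta_{K_0}$. Then every $p\in K_0$ has a corrector, and its speed $c_\eta(p)$ is unique and Lipschitz in $p$. The solutions $u^\epsilon$ of \eqref{HJ} converge locally uniformly to the viscosity solution of
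\[
u_t-c_\eta(Du)=0\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\]
whose spatial gradient takes values in $K_0$.
\end{result}

The hypotheses of \cite[Theorem 2]{Jin} imply those of Theorem~\ref{thm:perturbative}. The conditions (F2) and (F3) of that paper, on monotonicity along rays and on the limit at infinity, are not needed. The restriction on $\eta$ serves only to guarantee a corrector: by Theorem~\ref{thm:general}, $u^\epsilon$ converges for every $\eta\in\R$.

Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:general}. Theorems~\ref{thm:corrector} and~\ref{thm:perturbative} are proved in Section~\ref{sec:perturbative}, and two examples follow in Section~\ref{sec:examples}. The appendix records the textbook parabolic theory that we use.

\section{Homogenization for the general case}\label{sec:general}

Only (H1)--(H2) are assumed in this section. The substitution $u^\epsilon(x,t)=\epsilon U(x/\epsilon,t/\epsilon)$ preserves Lipschitz constants and turns \eqref{HJ} into
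\begin{equation}\label{E}
U_t+H(y,U,DU)=\Delta U.
\end{equation}
Solutions, subsolutions and supersolutions of \eqref{E} are understood to be classical for $t>0$ and continuous up to $t=0$, with $U(\cdot,0)$ Lipschitz and $U-U(\cdot,0)$ bounded on bounded time intervals. Every Lipschitz datum has a solution, by Lemma~\ref{lem:cauchy}. By (H2), the three classes are invariant under $U\mapsto U(\cdot+k,\cdot)+l$ for $(k,l)\in\Z^N\times\Z$.

We write $\langle y\rangle:=\sqrt{1+|y|^2}$, so that $|D\langle y\rangle|\le1$ and $\Delta\langle y\rangle\le N$.

\subsection{Comparison and speed of propagation}

Part (b) of the following lemma is \eqref{key} in the new variables.

\begin{lemma}[\textbf{Speed of propagation}]\label{lem:speed}
Let $U$ be a subsolution and $V$ a supersolution of \eqref{E}, and put $g:=U(\cdot,0)-V(\cdot,0)$.
\begin{itemize}
\item[\textup{(a)}] If $g\le0$, then $U\le V$. In general, $U-V\le\sup g+1$.
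\item[\textup{(b)}] For all $y_0\in\R^N$ and $T>0$,
\[
U(y_0,T)-V(y_0,T)\le\max_{|y-y_0|\le\Lambda T}g(y)+1+\Lip(g).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $(y_0,T)$ and set $E(y,t):=\exp\bigl(\langle y-y_0\rangle-1+\Lambda(t-T)\bigr)$. Then
\[
E_t=\Lambda E,\qquad|DE|\le E,\qquad\Delta E\le(N+1)E,\qquad E(y_0,T)=1.
\]
We claim that, for every $b\ge0$,
\begin{equation}\label{claim}
U-V\le bE\ \text{ at }t=0\quad\Longrightarrow\quad U-V\le bE\ \text{ on }\R^N\times[0,T].
\end{equation}
Suppose not. As $U-V$ grows at most linearly, $(U-V)/E$ attains its maximum $m>b$ over $\R^N\times[0,T]$, at a point with $t>0$. There $U-V-mE$ attains its maximum value $0$. Hence $U-V=mE$, $|DU-DV|\le mE$, and by (H1)
\[
\Lambda mE\le(U-V)_t\le\Delta(U-V)+L|U-V|+L|DU-DV|\le(N+1+2L)mE.
\]
This contradicts the choice of $\Lambda$ and proves \eqref{claim}.

Taking $b=0$ gives the first part of (a). The second follows on replacing $V$ by $V+\lceil\sup g\rceil$ when $\sup g<\infty$. For (b), let $n:=\lceil\max_{|y-y_0|\le\Lambda T}g(y)\rceil$ and $b:=\Lip(g)$. Since $r_+\le e^{r-1}$ for all $r\in\R$,
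\[
g(y)-n\le b\,(|y-y_0|-\Lambda T)_+\le bE(y,0).
\]
Applying \eqref{claim} to $U$ and $V+n$ yields $U(y_0,T)-V(y_0,T)\le n+b$.
\end{proof}

\subsection{The gradient bound and the effective Hamiltonian}\label{sec:affine}

The next lemma is a version of \cite[Proposition 4.1]{Jin} for Lipschitz data. Its proof is the doubling of variables with a concave modulus, as in Ishii and Lions \cite{IL} and Barles and Souganidis \cite{BS}.

\begin{lemma}[\textbf{Gradient bound}]\label{lem:gradient}
If $U$ solves \eqref{E} and $\Lip(U(\cdot,0))\le\ell$, then $|DU|\le(2\ell+2)e^{2L\sqrt N}$ for all $t>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:speed}(a) gives
\begin{equation}\label{lattice}
|U(y+k,t)-U(y,t)|\le\ell|k|+1\qquad\text{for }k\in\Z^N.
\end{equation}
Let $R:=2\sqrt N$, and define $\psi$ on $[0,R]$ by $\psi(0)=0$ and $\psi'(r)=(2\ell+2)e^{L(R-r)}$. Thus $\psi'\ge2\ell+2$ and $\psi''=-L\psi'$. For $T>0$ and $0<\delta<L/(N+L)$, consider
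\[
\Phi(x,y,t):=U(x,t)-U(y,t)-\psi(|x-y|)-\delta\langle x\rangle,
\qquad|x-y|\le R,\quad0\le t\le T.
\]
It is enough to prove $\Phi\le0$, because letting $\delta\to0$ then gives $|DU|\le\psi'(0)$.

Otherwise $\Phi$ attains a positive maximum at some $(x,y,t)$. Here $r:=|x-y|>0$, and $t>0$ because $\psi(r)\ge\ell r$. Suppose that $r=R$. Rounding the coordinates of $x-y$ toward zero gives $k\in\Z^N$ with $|k|\le R$ and $|x-y-k|\le R/2$. By \eqref{lattice},
\[
\Phi(x,y+k,t)-\Phi(x,y,t)\ge-\ell R-1+(2\ell+2)\frac R2=R-1>0,
\]
which is impossible. Hence $0<r<R$.

The first-order conditions give $|DU(x,t)|\le\psi'(r)+\delta$ and $|DU(y,t)|=\psi'(r)$. Complete $e_1:=(x-y)/r$ to an orthonormal basis $e_1,\dots,e_N$. The second derivatives of $\Phi$ in the directions $(e_1,-e_1)$ and $(e_i,e_i)$, $i\ge2$, are nonpositive. Adding them, we get
\[
\Delta U(x,t)-\Delta U(y,t)\le4\psi''(r)+N\delta.
\]
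Now \eqref{E}, \eqref{growth} and $\psi'\ge2$ lead to the contradiction
\[
0\le\Phi_t\le-4L\psi'(r)+N\delta+L\bigl(2+2\psi'(r)+\delta\bigr)\le-2L+(N+L)\delta<0.\qedhere
\]
\end{proof}

Let $U^p$ denote the solution of \eqref{E} with $U^p(y,0)=p\cdot y$. From now on, $C$ stands for constants that depend only on $N$, $L$, $p$ and $\Lip(u_0)$. The estimate \eqref{affine} below is \cite[Theorem 6]{Jin}.

\begin{proposition}[\textbf{Affine data}]\label{prop:affine}
For each $p\in\R^N$ there is a unique number $\overline H(p)$ such that
\begin{equation}\label{affine}
|U^p(y,t)-p\cdot y+t\overline H(p)|\le C\qquad\text{on }\R^N\times[0,\infty).
\end{equation}
The function $\overline H$ is $\Lambda$-Lipschitz, and $\overline H(p)\ge\min H(\cdot,\cdot,p)$.
\end{proposition}

\begin{proof}
Put $f(t):=U^p(0,t)$. By Lemma~\ref{lem:speed}(a), $|U^p(y+k,s)-U^p(y,s)-p\cdot k|\le1$ for $k\in\Z^N$. Using Lemma~\ref{lem:gradient} on the unit cube, we deduce that
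\begin{equation}\label{osc}
|U^p(y,s)-p\cdot y-f(s)|\le C\qquad\text{for all }y\in\R^N,\ s\ge0.
\end{equation}
Lemma~\ref{lem:speed}(a), applied in both orders to $U^p(\cdot,s+\cdot)$ and $U^p$, now gives
\[
|f(t+s)-f(t)-f(s)|\le C+1=:C'.
\]
So $C'+f$ and $C'-f$ are continuous and subadditive. By Fekete's lemma, any such function $h$ satisfies $\lim_{t\to\infty}h(t)/t=\inf_{t>0}h(t)/t$. Therefore $f(t)/t$ has a finite limit, which we call $-\overline H(p)$, and $|f(t)+t\overline H(p)|\le C'$. With \eqref{osc}, this proves \eqref{affine}. Uniqueness is clear.

By Lemma~\ref{lem:speed}(b), $U^p(0,t)-U^q(0,t)\le(\Lambda t+1)|p-q|+1$. By Lemma~\ref{lem:speed}(a), $U^p$ lies below the supersolution $p\cdot y-t\min H(\cdot,\cdot,p)$. Dividing by $t$ and letting $t\to\infty$ gives the last two assertions.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
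Write $u^\epsilon(x,t)=\epsilon U(x/\epsilon,t/\epsilon)$. Lemma~\ref{lem:gradient} gives $|Du^\epsilon|\le C$. Fix $p,x\in\R^N$, $t\ge0$ and $h>0$. Apply Lemma~\ref{lem:speed}(b) in both orders to $U(\cdot,t/\epsilon+\cdot)$ and $U^p$, at the point $(x/\epsilon,h/\epsilon)$. After multiplying by $\epsilon$ and using \eqref{affine}, we obtain
\begin{equation}\label{step}
\begin{aligned}
\min_{|\xi|\le\Lambda h}\bigl[u^\epsilon(x+\xi,t)-p\cdot\xi\bigr]-C\epsilon
&\le u^\epsilon(x,t+h)+h\overline H(p)\\
&\le\max_{|\xi|\le\Lambda h}\bigl[u^\epsilon(x+\xi,t)-p\cdot\xi\bigr]+C\epsilon.
\end{aligned}
\end{equation}
The case $p=0$ shows that $|u^\epsilon(x,t+h)-u^\epsilon(x,t)|\le C(h+\epsilon)$. By the Arzel\`a--Ascoli argument, every sequence $\epsilon_j\to0$ therefore has a subsequence along which $u^\epsilon$ converges locally uniformly on $\R^N\times[0,\infty)$. The limit $u$ is Lipschitz, equals $u_0$ at $t=0$, and satisfies \eqref{step} without the terms $C\epsilon$. Rescaling \eqref{lattice} and passing to the limit gives $\Lip(u(\cdot,t))\le\Lip(u_0)$.

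Let $\phi\in C^1$, and let $u-\phi$ have a local maximum at $(x_0,t_0)$ with $t_0>0$. Put $p:=D\phi(x_0,t_0)$ and $a:=\phi_t(x_0,t_0)$. As $h\downarrow0$, the upper bound in \eqref{step} gives
\[
u(x_0,t_0)+h\overline H(p)\le\max_{|\xi|\le\Lambda h}\bigl[u(x_0+\xi,t_0-h)-p\cdot\xi\bigr]\le u(x_0,t_0)-ah+o(h).
\]
Thus $a+\overline H(p)\le0$. At a local minimum, the lower bound in \eqref{step} gives $a+\overline H(p)\ge0$ in the same way. So $u$ is a viscosity solution of \eqref{eff}.

Since $\overline H$ is continuous, \eqref{eff} has at most one viscosity solution that is bounded and uniformly continuous on each strip $\R^N\times[0,T]$ \cite{CL}. Hence the whole family $u^\epsilon$ converges to $u$.
\end{proof}

\section{Homogenization for the perturbative case}\label{sec:perturbative}

Convergence is already established. It remains to express $\overline H$ through the cell problem.

\subsection{Construction of a corrector}

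By the chain rule, if $\chi$ solves \eqref{cell}, then $\chi(y,p\cdot y+ct)$ solves \eqref{E} for all $t\in\R$. The converse holds when $c\ne0$ and $\chi\in C^2$. Such solutions are known as pulsating waves; see \cite{DY,DKY} for semilinear and curvature equations. We construct one from an envelope of translates, a device familiar from plane-like minimizers \cite{CdL} and hull functions \cite{FIM}. Part (i) is proved as in \cite[Section 4.3]{Jin}.

\begin{proof}[Proof of Theorem~\ref{thm:corrector}]
(i) The solution $\chi(y,p\cdot y+ct)$ stays within bounded distance of $p\cdot y+ct$. By Lemma~\ref{lem:speed}(a), it also stays within bounded distance of $U^p$. So $c=-\overline H(p)$ by \eqref{affine}.

(ii) Let $c:=-\overline H(p)\ne0$. For $a=(k,\sigma)\in\Z^N\times\R$, define
\[
(T_aV)(y,t):=V(y+k,t+\sigma)-\lceil p\cdot k+c\sigma\rceil.
\]
These maps preserve \eqref{E}, and $T_aT_bV\le T_{a+b}V$ because the ceiling function is subadditive. Up to replacing $C$ by $C+1$, they also preserve the bound
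\begin{equation}\label{strip}
|V(y,t)-p\cdot y-ct|+\Lip(V(\cdot,t))\le C.
\end{equation}

\noindent\textbf{Step 1: an envelope.}
The solutions $T_{(0,n)}U^p$ are defined for $t\ge-n$. They satisfy \eqref{strip} uniformly in $n$, by Lemma~\ref{lem:gradient} and \eqref{affine}. By Lemma~\ref{lem:cauchy}(b), a subsequence converges as $n\to\infty$ to a solution $V$ on $\R^N\times\R$ satisfying \eqref{strip}. Then $G:=\sup_bT_bV$ also satisfies \eqref{strip}, and $T_aG\le G$ for every $a$.

\noindent\textbf{Step 2: a monotone limit.}
For $\tau\in\R$, let $V^\tau$ solve \eqref{E} for $t>\tau$ with $V^\tau(\cdot,\tau)=G(\cdot,\tau)$. Comparison with $U^p(y,t-\tau)$ and Lemma~\ref{lem:gradient} show that $V^\tau$ satisfies \eqref{strip} uniformly in $\tau$. By Lemma~\ref{lem:speed}(a), $V^\tau\ge T_bV$ for all $b$, so $V^\tau\ge G$ for $t\ge\tau$. Consequently
\[
V^\tau\le V^{\tau'}\quad(\tau'<\tau),\qquad T_{(k,\sigma)}V^{\tau+\sigma}\le V^\tau
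\qquad\text{for }t\ge\tau,
\]
since both inequalities hold at $t=\tau$. As $\tau\to-\infty$, the functions $V^\tau$ thus increase to a limit $\widehat V$. It solves \eqref{E} on $\R^N\times\R$ by Lemma~\ref{lem:cauchy}(b), it satisfies \eqref{strip}, and
\begin{equation}\label{order}
T_a\widehat V\le\widehat V\qquad\text{for all }a\in\Z^N\times\R.
\end{equation}

\noindent\textbf{Step 3: the corrector.}
Define $\chi(y,z):=\widehat V\bigl(y,(z-p\cdot y)/c\bigr)$. By Lemma~\ref{lem:cauchy}(c), $\chi$ is of class $C^2$, so it solves \eqref{cell}. With $\theta=p\cdot k+c\sigma$, the inequality \eqref{order} reads
\[
\chi(y+k,z+\theta)\le\chi(y,z)+\lceil\theta\rceil\qquad\text{for all }k\in\Z^N,\ \theta\in\R.
\]
For $\theta\in\Z$, using also $(-k,-\theta)$ gives equality. Hence $\chi-z$ is periodic. Taking $k=0$ and $-1<\theta<0$ gives $\chi_z\ge0$.

Finally, $\widehat V_t/c=\chi_z(y,p\cdot y+ct)$ is a nonnegative solution of the linear equation \eqref{linearized}. If it vanished at some $(y_0,t_0)$, the strong maximum principle (P3) would make $\widehat V$ independent of $t$ for $t\le t_0$. This contradicts \eqref{strip}, since $c\ne0$. Thus $\chi_z>0$.
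\end{proof}

\subsection{Identification of the effective equation}

\begin{proof}[Proof of Theorem~\ref{thm:perturbative}]
The Hamiltonian $H=F+\eta W$ is $C^2$ and satisfies (H1)--(H2). For $p\in K_0$ and $|\eta|\le\eta_{K_0}$, Proposition~\ref{prop:affine} gives
\[
\overline H(p)\ge c_0-|\eta|\max_{\T^N\times\T\times K_0}|W|>0.
\]
By Theorem~\ref{thm:corrector}, a corrector for $p$ exists, and every corrector has speed $c_\eta(p)=-\overline H(p)$. By Theorem~\ref{thm:general}, $c_\eta$ is Lipschitz and $u^\epsilon$ converges to the solution $u$ of \eqref{eff}. Since $\Lip(u(\cdot,t))\le\Lip(u_0)$, a test function touching $u$ has its spatial gradient in $K_0$ at the contact point. So \eqref{eff} is the equation $u_t-c_\eta(Du)=0$.
\end{proof}

\begin{remark}
If $H$ does not depend on $y$, one may let $k$ range over $\R^N$ in the proof of Theorem~\ref{thm:corrector}\textup{(ii)}. The resulting corrector depends on $z$ alone. For $W=0$ it solves $|p|^2\chi''=c\chi'+F(\chi,p\chi')$, so the unperturbed result \cite[Theorem 1]{Jin} is recovered as well.
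\end{remark}

\section{Examples}\label{sec:examples}

The first example needs no small parameter. The second shows that the condition $\overline H(p)\ne0$ in Theorem~\ref{thm:corrector}(ii) cannot be dropped.

\begin{example}[Large spatial oscillations]
Let $H(y,s,p)=a(y)\sqrt{1+|p|^2}+g(y,s)$, with $a\in C^2(\T^N)$ and $g\in C^2(\T^{N+1})$. Theorem~\ref{thm:general} applies whatever the size and sign of $a$ and $g$. If $a\ge0$ and $g>0$, then $\overline H>0$ by Proposition~\ref{prop:affine}, and every $p$ has a corrector.
\end{example}

\begin{example}[Homogenization without a corrector]
Let $H(y,s,p)=\sin(2\pi s)$. Theorem~\ref{thm:general} applies, and $\overline H(0)=0$ because $U^0\equiv0$. A corrector for $p=0$ would have speed $0$ and satisfy $\sin(2\pi\chi)=\Delta_y\chi$. Choose $z$ with $\max_y\chi(y,z)=1/4$. At a maximum point we would get $1=\Delta_y\chi\le0$. So there is no corrector for $p=0$.
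\end{example}

\appendix
\renewcommand{\thelemma}{\Alph{section}.\arabic{lemma}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Standard parabolic facts}

We use three classical results on linear equations \cite{LSU,Lieberman}. Let $Q'\Subset Q$ be bounded open cylinders with balls as bases, and let $0<\beta<1$.
\begin{itemize}
\item[(P1)] If $Z$ and $Z_t-\Delta Z$ are bounded in $Q$, their sup norms control the $C^{\beta,\beta/2}(Q')$ norms of $Z$ and $DZ$.
\item[(P2)] If $Z$ is bounded and $Z_t-\Delta Z+b\cdot DZ+dZ=f$ with $b,d,f\in C^{\beta,\beta/2}(Q)$, then $Z\in C^{2+\beta,1+\beta/2}(Q')$. Its norm is controlled by $\sup_Q|Z|$ and the norms of $b,d,f$.
\item[(P3)] If $b,d$ are bounded, a nonnegative classical solution of $Z_t-\Delta Z+b\cdot DZ+dZ=0$ in $Q$ that vanishes at $(y_0,t_0)\in Q$ vanishes on $Q\cap\{t\le t_0\}$.
\end{itemize}
The following consequences are routine. Only part (a) is used for Theorem~\ref{thm:general}.

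\begin{lemma}\label{lem:cauchy}
Assume \textup{(H1)--(H2)}.
\begin{itemize}
\item[\textup{(a)}] For Lipschitz $g$, equation \eqref{E} has a classical solution $U$ with $U(\cdot,0)=g$ and with $U-g$ bounded on bounded time intervals. It is the only continuous viscosity solution with this datum that grows at most linearly in $y$, locally uniformly in $t$.
\item[\textup{(b)}] A sequence of solutions with $U$ and $DU$ locally uniformly bounded has a subsequence that converges in $C^{2,1}_{\rm loc}$ to a classical solution.
\item[\textup{(c)}] If $H\in C^2$, then every solution $U$ is $C^2$ in $(y,t)$ in the interior of its domain, and $Z=U_t$ is a classical solution of
\begin{equation}\label{linearized}
Z_t-\Delta Z+D_pH(y,U,DU)\cdot DZ+H_s(y,U,DU)Z=0.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $U$ solves \eqref{E} in distributions, with $U$ and $DU$ locally bounded. By (P1) and (H1), $H(y,U,DU)$ is locally H\"older continuous. Then (P2) bounds $U$ in $C^{2+\beta,1+\beta/2}_{\rm loc}$. This proves (b), and shows that such a $U$ is classical.

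For (a), consider Duhamel's formula
\[
U(t)=e^{t\Delta}g-\int_0^te^{(t-s)\Delta}H\bigl(\cdot,U(s),DU(s)\bigr)\,ds.
\]
We have \eqref{growth}, (H1) and $\|De^{t\Delta}f\|_\infty\le C_Nt^{-1/2}\|f\|_\infty$. So the right-hand side is a contraction for $Z=U-e^{t\Delta}g$ in the norm $\|Z\|_\infty+\|DZ\|_\infty$, on a time interval whose length depends only on $N$ and $L$. Iteration gives a global solution with $U-g$ and $DU$ bounded on bounded time intervals. It is classical by the previous paragraph.

For uniqueness, note that the proof of \eqref{claim} still works when one of $U,V$ is only a viscosity solution of linear growth. Indeed, $V+mE$ or $U-mE$ then serves as a test function, and viscosity inequalities remain valid at extrema attained at the final time $T$.

For (c), the quotients $(U(y,t+h)-U(y,t))/h$ are locally bounded and solve linear equations with locally H\"older coefficients, both uniformly for small $h$. By (P2), they converge to $U_t$ in $C^{2,1}_{\rm loc}$ as $h\to0$. Hence $U_{tt}$ and $DU_t$ are continuous, and \eqref{linearized} holds.
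\end{proof}

\end{document}
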